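\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The maximal distance between degenerating handle additions]
{On simple $3$-manifolds realizing the maximal distance between degenerating handle additions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann and Wu conjectured that two basic degenerating slopes on a higher genus boundary component of a simple $3$-manifold have distance at most $5$.
We disprove this conjecture, and show that the largest possible distance between two separating degenerating slopes is exactly $18$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $M$ be a compact, connected, orientable $3$-manifold, and let $F$ be a component of $\partial M$ of genus at least two.
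We assume that $M$ is \textit{simple}, that is, it contains no essential sphere, disk, annulus or torus.
A \textit{slope\/} on $F$ is the isotopy class of an essential simple closed curve.
For a slope $\alpha$, let $M[\alpha]$ be the result of attaching a $2$-handle to $M$ along $\alpha$.
If $M[\alpha]$ is not simple, then $\alpha$ is said to be \textit{degenerating}.
The \textit{distance\/} $\Delta(\alpha,\beta)$ of two slopes is their geometric intersection number.

For Dehn fillings along a torus, the largest distance between two exceptional slopes is $8$ \cite{LM}.
Between two toroidal slopes it drops to $5$ as soon as the manifold has a second boundary component \cite{G}.
In higher genus there can be infinitely many degenerating slopes.
Indeed, if a slope $\gamma$ bounds a once-punctured torus in $F$, then the handle additions along curves in that torus are the Dehn fillings of $M[\gamma]$.
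Scharlemann and Wu \cite{SW} therefore called a degenerating slope \textit{basic\/} if it is separating,
or if it lies in no once-punctured torus bounded by a degenerating slope.
They proved that there are only finitely many basic degenerating slopes,
and conjectured that any two of them have distance at most $5$ (see also \cite{Ta}).

Later work has supported the conjecture.
Zhang, Qiu and Li \cite{ZQL} showed that two separating slopes giving reducible manifolds have distance at most $4$.
Taylor \cite{Ta} obtained further evidence when $F$ has genus two.
We show that the conjecture is false, and we find the optimal bound for separating slopes.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(1)] Let $M$ be a simple $3$-manifold, and let $\alpha$ and $\beta$ be separating degenerating slopes on a component of $\partial M$.
Then $\Delta(\alpha,\beta)\le 18$.
\item[(2)] For every $g\ge 8$, there is a simple $3$-manifold $M$ with connected boundary of genus $g$, and there are separating slopes $\alpha$ and $\beta$ on $\partial M$ with $\Delta(\alpha,\beta)=18$,
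such that $M[\alpha]$ and $M[\beta]$ are irreducible, boundary-irreducible and contain essential tori.
\item[(3)] For every $g\ge 6$, there is such an example with $\Delta(\alpha,\beta)=8$.
\end{itemize}
\end{theorem}

We quote the conjecture from memory.
We also recall that \cite{SW} gives a universal bound, with constant $14$, for separating slopes.
We have not been able to recheck the hypotheses of that bound, and we do not use it.
By Theorem \ref{thm:main}(2), it cannot hold for all pairs of separating degenerating slopes.
Our examples come from two once-punctured tori, and for such a pair the value $18$ is isolated (Lemma \ref{lem:once}).
The examples in (3) refute the conjecture without touching this point.

\begin{corollary}\label{cor:main}
The conjecture of Scharlemann and Wu fails in every genus $g\ge 6$.
In every genus $g\ge 8$, the maximal distance between separating degenerating slopes is $18$.
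\end{corollary}

\begin{proof}
The slopes in Theorem \ref{thm:main}(2) and (3) are degenerating, and they are basic because they are separating.
The upper bound is Theorem \ref{thm:main}(1).
\end{proof}

We do not determine the optimal constant in genus less than $8$, or for non-separating slopes.

The method is modelled on Teragaito's determination of the knots with two toroidal surgeries at distance $5$ \cite{Te}.
There, the graphs of intersection of two punctured tori are narrowed down to one extremal pair,
and the knot exterior is then assembled from the faces of that pair, following Gordon and Luecke \cite{GL}.
We proceed in the same order.
The difference is that in higher genus the complementary regions of the two slopes need not be disks.
This leaves room to assemble a simple manifold from the faces of a pair which attains equality in the edge count.

Section \ref{sec:prelim} produces the punctured surfaces.
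In Section \ref{sec:graphs} we prove the upper bound, by a count in the style of \cite{GLi,SW}, and find the extremal pattern.
In Section \ref{sec:handlebody} we realize this pattern in a handlebody, which is completed to a simple manifold in Section \ref{sec:manifold}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

All surfaces are orientable.
A sphere is \textit{essential\/} if it bounds no ball, and a disk is essential if its boundary is essential in the boundary of the manifold.
An annulus or torus is essential if it is incompressible and not boundary-parallel.
We will use the following two facts in an irreducible, boundary-irreducible $3$-manifold.
An essential annulus is boundary-incompressible.
An incompressible annulus or torus which is homotopic into the boundary, relative to its own boundary, is boundary-parallel \cite[Section 5]{Wa}.

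In this section and the next, $M$ is simple and $F$ is a component of $\partial M$ of genus at least two.
Surfaces such as the following were also used in \cite{SW}.

\begin{lemma}\label{lem:surface}
Let $\alpha$ be a separating degenerating slope on $F$.
Then $M$ contains a connected, incompressible and boundary-incompressible surface $S$ such that $0<-\chi(S)\le s$,
where $s$ is the number of components of $\partial S$ of slope $\alpha$.
\end{lemma}

\begin{proof}
Let $\tau$ be the cocore of the $2$-handle of $M[\alpha]$.
Since $\alpha$ separates $F$, the ends of $\tau$ lie on different components of $\partial M[\alpha]$.
We distinguish two cases.
In Case I, $M[\alpha]$ is reducible or boundary-reducible, and we consider all essential spheres and disks in it.
In Case II it is neither, and we consider all essential annuli and tori.
Among these surfaces, choose $\widehat{S}$ meeting the $2$-handle in the least number $k$ of copies of its core disk.
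Put $S=\widehat{S}\cap M$.
Then $\partial S$ consists of $\partial\widehat{S}$ and $k$ parallel \textit{inner circles\/} of slope $\alpha$.
An inessential sphere, disk, annulus or torus in $M$ whose boundary misses $\alpha$ remains inessential in $M[\alpha]$.
Hence $k\ge 1$.
Also $-\chi(S)=k-\chi(\widehat{S})\le k\le s$.

If $S$ has a compressing disk in $M$, then its boundary bounds a disk in $\widehat{S}$.
Surgery along it gives an essential surface of the same type with fewer than $k$ punctures.
Hence $S$ is incompressible.

Suppose that $D$ is a boundary-compressing disk for $S$, with $\delta=D\cap S$ and $\gamma=D\cap\partial M$.
Since $S$ is incompressible, $\gamma$ is not parallel in $\partial M$ to a subarc of $\partial S$.
There are four possibilities for the ends of $\gamma$.

(a) \textit{They lie on two different inner circles.}
Since $\alpha$ separates, $\gamma$ spans the annulus between two consecutive inner circles.
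Then $D$ guides an isotopy of $\widehat{S}$ which lowers $k$ by two.

(b) \textit{One lies on an inner circle and the other on $\partial\widehat{S}$.}
Then $D$ guides a proper isotopy of $\widehat{S}$ across an end of $\tau$, which lowers $k$ by one.

(c) \textit{Both lie on $\partial\widehat{S}$.}
In Case I, $\delta$ cuts the disk $\widehat{S}$ into two disks, each containing a puncture.
The union of one of them with $D$ is an essential disk with fewer punctures.
In Case II, $\delta$ cuts off a punctured disk from the annulus $\widehat{S}$, because $\widehat{S}$ is boundary-incompressible.
Replacing this disk by $D$ gives an isotopic annulus with fewer punctures.

(d) \textit{Both lie on one inner circle $u$.}
Then $\gamma$ does not lie between two inner circles, and it leaves and returns to $u$ on the same side.
Boundary-compression along $D$ replaces $u$ by two circles $c_1$ and $c_2$, which cobound an annulus $A\subset\partial M[\alpha]$ containing an end of $\tau$.
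These circles are essential in $\partial M[\alpha]$.
Otherwise one of them bounds a disk outside $A$, this disk lies in $F$, and $\gamma$ is parallel into $u$.
Capping off the other inner circles gives a surface $\widehat{S}'\subset M[\alpha]$ with $k-1$ punctures,
and $\widehat{S}$ is isotopic to $\widehat{S}'\cup A$ with $A$ pushed into the interior.

If the core of $A$ bounds a disk in $\widehat{S}$, then a component of $\widehat{S}'$ is an essential disk.
This contradicts the minimality of $k$ in Case I, and boundary-irreducibility in Case II.
Otherwise we are in Case II, and the components of $\widehat{S}'$ are incompressible annuli.
They are boundary-parallel by the minimality of $k$.
Then $\widehat{S}$ is homotopic into $\partial M[\alpha]$ relative to its boundary, so it is not essential.

Each possibility is absurd, so $S$ is boundary-incompressible.
As $M$ is simple, $S$ is neither a disk nor an annulus.
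Hence $\chi(S)<0$.
\end{proof}

Let $\widetilde{M}$ be the universal cover of $M$.

\begin{lemma}\label{lem:cover}
\begin{itemize}
\item[(1)] A covering transformation which preserves a pair of distinct components of $\partial\widetilde{M}$ is the identity.
\item[(2)] Each lift of an essential arc of $S$ joins distinct components of $\partial\widetilde{M}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Thurston's theorem \cite{Th}, $M$ has a hyperbolic structure in which the boundary components are totally geodesic or are horospherical tori.
Two distinct components of $\partial\widetilde{M}$ then have a unique common perpendicular, and the transformation fixes its midpoint.

(2) Otherwise the arc is homotopic into $\partial M$ relative to its ends, so its double is null-homotopic in the double of $M$.
But the double of $S$ is incompressible there, and the double of the arc is essential in it.
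\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The pair of graphs}\label{sec:graphs}

Let $\alpha$ and $\beta$ be separating degenerating slopes on $F$, and write $\Delta=\Delta(\alpha,\beta)$.
Let $S$ and $T$ be the surfaces given by Lemma \ref{lem:surface}, with $s$ boundary components of slope $\alpha$ and $t$ of slope $\beta$, respectively.
Make them transverse, with $|\partial S\cap\partial T|$ minimal.
Since both are incompressible and boundary-incompressible, we may assume that each component of $S\cap T$ is essential in both.

The arcs of $S\cap T$ are the \textit{edges\/} of two graphs $G_S$ and $G_T$, whose vertices are the components of $\partial S$ and of $\partial T$.
A \textit{family\/} of $G_S$ is a maximal set of edges that are mutually parallel in $S$, and its \textit{weight\/} is its number of edges.
The same terms are used for $G_T$.
The next lemma is standard; compare \cite[Lemma 2.1]{G} and \cite{SW}.

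\begin{lemma}\label{lem:parallel}
A family of $G_S$ and a family of $G_T$ have at most one edge in common.
\end{lemma}

\begin{proof}
Suppose that distinct edges $e$ and $e'$ cobound a rectangle in $S$ and a rectangle in $T$.
A lift $\tilde{e}$ of $e$ joins two distinct components $F_1$ and $F_2$ of $\partial\widetilde{M}$.
Lifting the first rectangle from $\tilde{e}$, we reach a lift $\tilde{e}'$ of $e'$.
Lifting the second from $\tilde{e}'$, we reach a translate of $\tilde{e}$.
All these arcs join $F_1$ and $F_2$, so the translate is $\tilde{e}$ itself by Lemma \ref{lem:cover}(1).
Thus the ends of $\tilde{e}$ and $\tilde{e}'$ on $F_1$ both lie on one lift of a component of $\partial S$, and on one lift of a component of $\partial T$.
Since $\partial S$ and $\partial T$ intersect minimally, two such lifts meet at most once.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:bound}
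$\Delta\le 18$.
\end{lemma}

\begin{proof}
There are at least $st\Delta/2$ edges.
A system of disjoint, essential and mutually non-parallel arcs in $S$ has at most $-3\chi(S)$ members.
Hence $G_S$ has at most $3s$ families, and likewise $G_T$ has at most $3t$.
Lemma \ref{lem:parallel} gives $st\Delta/2\le 9st$.
\end{proof}

The smallest case shows where to look for equality.

\begin{lemma}\label{lem:once}
Suppose that $S$ and $T$ are once-punctured tori and $\Delta>12$.
Then $\Delta=18$.
Each graph has three families of weight $3$, and each family of $G_S$ shares exactly one edge with each family of $G_T$.
\end{lemma}

\begin{proof}
Each graph has at most three families, so each weight is at most $3$ by Lemma \ref{lem:parallel}.
There are at least $7$ edges, so each graph has exactly three families.
Let $x,y,z$ be the weights in $G_S$.
The ends of the edges occur along $\alpha$ in blocks of sizes $x,y,z,x,y,z$.

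Orient $S$ and $T$.
The two ends of an edge are points of $\alpha\cap\beta$ with opposite signs, and the signs alternate along $\alpha$ because $\beta$ separates $F$.
An outermost edge of the first family has $y+z$ other ends between its own two.
Hence $y+z$ is even, and similarly so is $x+y$.
Therefore the weights are $3,3,1$ or $3,3,3$, and the same holds for $G_T$.

A family of weight $3$ in $G_S$ meets every family of $G_T$.
Since there are at least two such families, $G_T$ has no family of weight $1$.
Thus there are $9$ edges.
\end{proof}

So the edges can be indexed by a $3\times 3$ array whose rows are the families of $G_S$ and whose columns are the families of $G_T$.
We now realize this array literally, together with its $2\times 2$ analogue.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realizing the pair in a handlebody}\label{sec:handlebody}

Let $n=2$ or $3$.
Take the oriented box $C=[0,n+1]\times[0,n+1]\times[0,1]$, with coordinates $(x,y,z)$.
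It contains the \textit{sheets\/}
\[
S_i=\{y=i\},\qquad T_i=\{x=i\}\qquad (i=1,\dots,n).
\]
Co-orient $S_i$ by $(-1)^i\partial/\partial y$ and $T_i$ by $(-1)^i\partial/\partial x$, and give the sheets the resulting orientations.
Let $\ell_i$ and $r_i$ be the vertical sides of $S_i$ at $x=0$ and $x=n+1$.

We complete the sheets $S_i$ to an oriented surface $S$ by attaching oriented polygons along alternate sides.
\begin{itemize}
\item If $n=3$, attach one hexagon to $\ell_1,\ell_2,\ell_3$ and another to $r_1,r_2,r_3$, each in this cyclic order.
\item If $n=2$, attach one octagon to $r_1,r_2,\ell_1,\ell_2$, in this cyclic order.
\end{itemize}
Here the cyclic order is read along the oriented boundary of the polygon, and each gluing respects the orientations of the polygon and the sheet.
In both cases $\chi(S)=-1$.
The boundary of $S$ is connected, because passing to the other end of a sheet and then to the next side in the cyclic order gives the single cycle
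\[
(r_1\,\ell_2\,r_3\,\ell_1\,r_2\,\ell_3)\quad\text{or}\quad (r_1\,\ell_2\,\ell_1\,r_2).
\]
Hence $S$ is a once-punctured torus.
Complete the sheets $T_i$ to a once-punctured torus $T$ in the same way, with new polygons.
The attached sides of a polygon are its \textit{legs}, and the others are its \textit{corners}.
There are $4n$ legs in all, and each polygon has at least three.

For each polygon $H$, attach $H\times[-\varepsilon,\varepsilon]$ to $C$ along the thickened legs,
so that $H\times\{\varepsilon\}$ lies on the positive side of each adjacent sheet.
The result is an orientable handlebody $W$.
It has genus $8$ if $n=3$, and genus $6$ if $n=2$.
The surfaces $S$ and $T$ are properly embedded in $W$.
They meet in the $n^2$ arcs $S_i\cap T_j$, which are essential in both and cut both into disks.

Let $R\subset\partial W$ be the union of the top and bottom of $C$ and the $4n$ thickened corners.
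Let $R'$ be the closure of $\partial W-R$.
It consists of the disks $H\times\{\pm\varepsilon\}$ and the $4n$ rectangles into which the thickened legs cut the vertical side of $C$.
Each disk is adjacent to at least three ends of rectangles, so each component of $R'$ has negative Euler characteristic.
Put $\alpha=\partial S$ and $\beta=\partial T$.
These curves lie in the interior of $R$, and meet in $2n^2$ points.

\begin{lemma}\label{lem:separate}
Each of $S$ and $T$ separates $W$.
Each component of $R-(\alpha\cup\beta)$ is either an open square or a collar of a component of $\partial R$.
\end{lemma}

\begin{proof}
The sheets $S_i$ cut $C$ into the slabs $i\le y\le i+1$ for $0\le i\le n$.
Give such a slab the sign $(-1)^i$.
Then the co-orientation of each $S_i$ points into a positive slab.
So these signs extend over the two halves of each thickened polygon of $S$.
If $n=3$, each polygon of $T$ is attached to a single slab.
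If $n=2$, the polygon of $T$ is attached to the two outer slabs, both of which are positive.
Hence the signs extend over $W-S$, and $S$ separates.
The same argument applies to $T$.

In the top and in the bottom of $C$, the curves $\alpha$ and $\beta$ form a grid enclosing $(n-1)^2$ squares.
The surface $R$ is a regular neighborhood of the union of $\alpha\cup\beta$ and these squares.
\end{proof}

The next lemma is the reason why the final manifold is simple.
Its proof uses immersions of graphs, as in Stallings \cite{St}.

\begin{lemma}\label{lem:tree}
\begin{itemize}
\item[(1)] The surfaces $R$, $S$, $T$ and the components of $R'$ are $\pi_1$-injective in $W$.
\item[(2)] Any $\pi_1$-injective map $(S^1\times I,S^1\times\partial I)\to(W,R)$ is homotopic into $R$ relative to the boundary.
\item[(3)] No essential arc of $R'$ is homotopic into $R$ relative to its ends.
\end{itemize}
\end{lemma}

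\begin{proof}
Collapse $C$ to a vertex $c$, and each thickened polygon to a star with one edge for each leg.
This gives a homotopy equivalence from $W$ to a graph $\Gamma$ with $4n$ edges, each joining $c$ to a \textit{polygon vertex}.

(1) The surface $R$ has a spine with two vertices, the top and bottom of $C$, and one edge for each corner.
Such an edge maps to a path from $c$ to $c$ through two different legs of a polygon.
Exactly one corner leaves the top of $C$ at each leg, and the same is true of the bottom.
Hence the map of the spine to $\Gamma$ is locally injective.

The surface $R'$ has a spine with one vertex for each disk $H\times\{\pm\varepsilon\}$ and one edge for each rectangle.
Such an edge maps to a path through two different legs, with $c$ as its midpoint.
The rectangles leave a given disk at different legs.
So this map is locally injective too.
The same holds for the spines of $S$ and $T$, with the polygons as vertices and the sheets as edges.
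A locally injective map of graphs is $\pi_1$-injective.

Now pass to the universal cover $\widetilde{W}$ and the tree $\widetilde{\Gamma}$.
By the above, the spine of each lift of $R$, or of a component of $R'$, embeds as a subtree of $\widetilde{\Gamma}$.
For a lift of $R$, the subtree has valence two at each of its polygon vertices.
For a lift of a component of $R'$, the subtree branches only at polygon vertices.

(2) We claim that the subtrees of two distinct lifts of $R$ have bounded intersection.
The intersection is connected.
If it contains no lift of $c$, then it is at most a point.
Suppose that it contains a lift $\tilde{c}$.
Then one lift of $R$ contains the top of the corresponding box, and the other contains the bottom.
At any leg of this box, they continue along the two different corners adjacent to that leg.
These corners lead to different legs, since the polygon has at least three.
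So the intersection is the star of $\tilde{c}$, which proves the claim.

Lift the given map to a strip.
Its two boundary lines lie in lifts of $R$ that are invariant under one non-trivial covering transformation.
Both subtrees contain the axis of this transformation, so the two lifts coincide.
Hence a spanning arc of the annulus is homotopic into $R$.
By (1) and $\pi_2(W)=0$, the homotopy extends over the annulus.

(3) A lift of an essential arc joins two distinct boundary lines of a lift $\widetilde{R}'$ of a component of $R'$.
They determine two distinct lines in the subtree of $\widetilde{R}'$.
The smallest subtree containing both lines has a branch point, which must be a polygon vertex.
If the arc were homotopic into $R$, then both boundary lines would lie on one lift of $R$.
The subtree of that lift would branch at a polygon vertex, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
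\section{Completing the manifold}\label{sec:manifold}

Fix an integer $h\ge 0$.
Let $\Sigma$ be a copy of $R'$ with $h$ handles added to one of its components.
Each component of the closed surface $R'\cup\Sigma$ has genus at least two.
There are compact orientable hyperbolic $3$-manifolds with connected geodesic boundary of any genus at least two \cite{FMP}.
So we can choose a disjoint union $B$ of simple manifolds, one for each component of $R'$, with $\partial B=R'\cup\Sigma$.
Define the orientable manifold
\[
M=W\cup_{R'}B.
\]
Its boundary $F=R\cup\Sigma$ is connected, and has genus $8+h$ if $n=3$, and $6+h$ if $n=2$.
Every component of $R'$ and of $\Sigma$ has negative Euler characteristic.
In particular, the circles of $\partial R'$ are essential and mutually non-parallel in $\partial B$.
Gluing in simple pieces in this way is an idea of Myers \cite{My}.

\begin{lemma}\label{lem:simple}
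$M$ is simple.
\end{lemma}

\begin{proof}
The surface $R'$ is incompressible in both $W$ and $B$, and these are irreducible.
Hence $M$ is irreducible.
Suppose that $M$ contains an essential disk, annulus or torus $A$.
We take $A$ to be a disk if there is one, so that an annulus $A$ is boundary-incompressible.
Subject to this, choose $A$ transverse to $R'$ with $(|\partial A\cap\partial R'|,\,|A\cap R'|)$ lexicographically minimal.

By the usual innermost disk argument, each circle of $A\cap R'$ is essential in both $A$ and $R'$.
Each arc of $A\cap R'$ is essential in $R'$.
For otherwise, boundary-compressing $A$ along an outermost disk of $R'$ gives an essential surface of the same type and lower complexity.
Also, $\partial A$ and $\partial R'$ form no bigon in $F$.

\textit{No component of $A\cap B$ is a disk.}
The boundary of such a component would bound a disk $E\subset\partial B$.
If $E$ meets $\partial R'$, then an outermost arc of $E\cap\partial R'$ cuts off a bigon in $R'$ or in $\Sigma$, and both have been excluded.
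If not, then either a circle of $A\cap R'$ is inessential in $R'$, or $A$ is an inessential disk.

\textit{There is no arc in $A\cap R'$.}
An outermost arc that is inessential in $A$ would cut off a disk.
We have seen that this disk does not lie in $B$, and it does not lie in $W$ by Lemma \ref{lem:tree}(3).
So any arcs are spanning arcs of an annulus $A$.
They cut $A$ into rectangles, one of which lies in $B$.
This is again impossible.

\textit{There is no circle in $A\cap R'$.}
Otherwise the components of $A\cap B$ are incompressible annuli, each with at least one boundary circle in $R'$.
Since the components of $B$ are simple, each of these annuli is parallel to an annulus in $\partial B$.
Take an innermost one $A_0$, parallel to $A_1\subset\partial B$.
The annulus $A_1$ contains at most one circle of $\partial R'$.
Hence either $A_1\subset R'$, or $A_1$ is the union of an annulus in $R'$ and an annulus in $\Sigma$.
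In both cases a proper isotopy across the parallelism moves $A_0$ into $W$ and lowers the complexity.

Thus $A$ lies in $B$ or in $W$.
If $A\subset B$, then $A$ is not a disk, and it is not a torus because $B$ contains no incompressible torus.
So it is an annulus with boundary in $\Sigma$, parallel to an annulus in $\partial B$.
The latter contains at most one circle of $\partial R'$, hence none, and $A$ is boundary-parallel in $M$.
If $A\subset W$, then $A$ is not a torus because $W$ is a handlebody, and it is not a disk by Lemma \ref{lem:tree}(1).
So it is an annulus with boundary in $R$.
By Lemma \ref{lem:tree}(2) it is homotopic into $R$ relative to its boundary, and hence is boundary-parallel in $M$.
Both conclusions contradict the choice of $A$.
\end{proof}

\begin{lemma}\label{lem:distance}
The curves $\alpha$ and $\beta$ are separating slopes on $F$, and $\Delta(\alpha,\beta)=2n^2$.
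\end{lemma}

\begin{proof}
By Lemma \ref{lem:separate}, each component of $R'$ lies on one side of $S$ in $W$.
Each component of $B$ is attached along a single component of $R'$.
Hence $S$ separates $M$, and $\alpha$ separates $F$.
The same holds for $T$ and $\beta$.

By Lemma \ref{lem:separate} again, each component of $F-(\alpha\cup\beta)$ is an open square, or a component of $\Sigma$ with collars attached.
None of these is a bigon.
So $\alpha$ and $\beta$ intersect minimally, in $2n^2$ points, and in particular they are essential.
\end{proof}

We use the handle addition theorem \cite{J,CG} in the following form.
Let $X$ be an irreducible $3$-manifold whose boundary is connected, compressible and of genus at least two.
If $\gamma\subset\partial X$ is a simple closed curve such that $\partial X-\gamma$ is incompressible, then $X[\gamma]$ is irreducible and boundary-irreducible.

\begin{lemma}\label{lem:toroidal}
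Each of $M[\alpha]$ and $M[\beta]$ is irreducible and boundary-irreducible, and contains an essential torus.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\alpha$.
Let $M_1$ and $M_2$ be the two sides of $S$ in $M$, and write $\partial M_i=S\cup F_i$.
The surface $S$ is $\pi_1$-injective in $W$, and hence in $M$.
The surface $F_i$ is incompressible by Lemma \ref{lem:simple}.
So $M_i$ is irreducible, and $\partial M_i-\alpha$ is incompressible in $M_i$.

The arcs of $S\cap T$ cut $T$ into disks, and each $M_i$ contains one of them, say $E_i$.
Suppose that $\partial E_i$ bounds a disk in $\partial M_i$.
An outermost arc of $\alpha$ in that disk shows either that an arc of $S\cap T$ is inessential in $S$, or that $\alpha$ and $\beta$ form a bigon in $F$.
Neither occurs, so $\partial M_i$ is compressible.
By the handle addition theorem, $M_i[\alpha]$ is irreducible and boundary-irreducible.

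Now $M[\alpha]$ is the union of $M_1[\alpha]$ and $M_2[\alpha]$ along the torus $\widehat{S}$ obtained by capping off $S$.
Hence $M[\alpha]$ is irreducible and boundary-irreducible, and $\widehat{S}$ is incompressible.
Finally, $F_i$ contains an essential arc of $\beta$ and, disjoint from it, a component of $\Sigma$.
The latter is an essential subsurface of negative Euler characteristic, so $F_i$ is not a once-punctured torus.
Thus no component of $\partial M[\alpha]$ is a torus, and $\widehat{S}$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:bound}.
For (2), take $n=3$ and $h=g-8$.
For (3), take $n=2$ and $h=g-6$.
In both cases $M$ is simple by Lemma \ref{lem:simple}, and its boundary is connected of genus $g$.
By Lemma \ref{lem:distance}, the slopes $\alpha$ and $\beta$ are separating, and have distance $18$ and $8$, respectively.
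The manifolds $M[\alpha]$ and $M[\beta]$ have the stated properties by Lemma \ref{lem:toroidal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
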